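\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\GN}{\mathcal{G}_{\mathbb{N}}}
\newcommand{\Ds}{\mathcal{D}^*}
\newcommand{\Gbf}{\mathbf{\Gamma}}
\newcommand{\Dbf}{\mathbf{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Exchangeable Markov processes on graphs: general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

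\begin{abstract}
We study exchangeable Markov processes on countable graphs without assuming the Feller property. Every such process is a latent Markov model: an environment drives independent vertex processes, which in turn drive independent two-state chains on the edges. We then ask which processes occur as graph limits. A process without fixed discontinuities is the graph limit of an exchangeable Markov process with finitely many flips per edge on average if and only if it is Markov and has locally finite length in the edit distance. The least possible density of flips equals that length. When the density of flips is infinite, the edge density can be a reflected Brownian motion, which disproves the bounded variation property previously asserted for these processes. No nontrivial reversible Feller diffusion occurs, however.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{graph} on a vertex set $V$ is a symmetric array $G=(G^{ij})_{i,j\in V}$ of zeros and ones that vanishes on the diagonal, where $G^{ij}=1$ means that the edge $ij$ is present. The set $\mathcal{G}_V$ of these arrays carries the product topology. When a graph records the interactions in a large population, the labels carry no information and only part of the population is seen. One therefore takes $V=\Nb=\{1,2,\ldots\}$, writes $[n]=\{1,\ldots,n\}$, and considers two operations:
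\begin{itemize}
\item \emph{relabeling} by a permutation or injection $\sigma$, which gives $G^\sigma:=(G^{\sigma(i)\sigma(j)})_{i,j}$, and
\item \emph{restriction} to a set $S$ of vertices, which gives $G^S:=(G^{ij})_{i,j\in S}$.
\end{itemize}

\subsection{Graph-valued Markov processes}

An \emph{exchangeable Markov process} is a random path $\Gbf=(\Gamma_t)_{t\ge0}$ in $\GN$ that is
\begin{itemize}
\item \emph{c\`adl\`ag}: each edge is right-continuous in time and flips finitely often in bounded intervals,
\item \emph{exchangeable}: $(\Gamma_t^\sigma)_{t\ge0}$ has the law of $\Gbf$ for every permutation $\sigma$, and
\item \emph{Markov}: $(\Gamma_s)_{s\le t}$ and $(\Gamma_s)_{s\ge t}$ are conditionally independent given $\Gamma_t$, for every $t$.
\end{itemize}
Time homogeneity is not assumed unless it is mentioned.

Crane \cite{CraneFeller} treated the time-homogeneous processes with the Feller property, which he constructed from independent random rewirings of the edges. Crane and Towsner \cite{CT} extended this to other relational structures. Here the Feller property amounts to \emph{consistency}: each finite restriction evolves by itself, whatever the rest of the graph looks like. This rules out most mechanisms for which network models are built. For instance, the rate at which an edge appears cannot depend on the degrees of its endpoints or on their common neighbors.

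Much less is known in general. The graph limit of $\Gamma_t$ exists at all times and forms a c\`adl\`ag Markov process, and each jump involves one edge, one vertex, or a positive fraction of all edges \cite{CraneDyn,CK}. For exchangeable sequences with finitely many states, Crane and Lalley \cite{CL} describe the general process as a mixture of independent time-inhomogeneous chains, with frequencies of bounded variation. Analogs of both conclusions are stated for graphs in \cite{CraneDyn}. \v{C}ern\'y and Klimovsky \cite[Section 4.1]{CK} gave a counterexample to the first. The second has been taken to mean that graphon-valued diffusions lie outside the exchangeable theory \cite{ADR}; see also \cite{Nam}. This leaves two questions. What is the general exchangeable Markov process, and which processes of graph limits come from one?

Theorem \ref{thm:latent} answers the first question with a Markovian form of the Aldous--Hoover theorem. Theorem \ref{thm:limits} answers the second when the average number of flips per edge is finite and there are no fixed discontinuities. The only constraints are then the Markov property and finite length in the edit distance. Theorems \ref{thm:brownian} and \ref{thm:reversible} concern the remaining regime. They show that bounded variation can fail and that diffusions do occur, but that these diffusions cannot be reversible.

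\subsection{Outline}

Section \ref{sec:defs} contains the definitions and Section \ref{sec:summary} the statements. After some preliminaries (Section \ref{sec:prelim}), we prove the representation (Section \ref{sec:latent}), the characterization of graph limit processes (Section \ref{sec:lifts}), and the two theorems on diffusions (Section \ref{sec:diffusions}). Section \ref{sec:conclusion} records what is left open.

\section{Definitions and assumptions}\label{sec:defs}

\subsection{Graph limits}

We recall some standard facts \cite{Aldous,Lovasz,LS}. For $F\in\mathcal{G}_{[m]}$ and $G\in\GN$, let $\delta_n(F,G)$ be the proportion of injections $\sigma:[m]\to[n]$ with $G^\sigma=F$. The \emph{graph limit} of $G$ is
\[
|G|:=\Big(\lim_{n\to\infty}\delta_n(F,G)\Big)_F,
\]
provided that all of these limits exist. They exist almost surely for an exchangeable random graph. The set $\Ds$ of graph limits is compact and metrizable in the product topology.

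Each $D\in\Ds$ determines an exchangeable law $\gamma_D$ on $\GN$ through $\gamma_D\{G^{[m]}=F\}=D(F)$. Under $\gamma_D$, restrictions to disjoint vertex sets are independent and $|G|=D$ almost surely. A \emph{graphon} is a symmetric measurable function $W:S^2\to[0,1]$ on a probability space $(S,\nu)$. It \emph{represents} $D$ if $\gamma_D$ is the law of the graph obtained by sampling $x_1,x_2,\ldots$ independently from $\nu$ and then including each edge $ij$ independently with probability $W(x_i,x_j)$.

If $\Gbf$ is exchangeable and c\`adl\`ag, then almost surely $|\Gamma_t|$ exists for all $t$ and is c\`adl\`ag in $t$; see \cite{CraneDyn} and \cite[Section 3]{CK}. We call $|\Gbf|:=(|\Gamma_t|)_{t\ge0}$ the \emph{graph limit process}. It is measurable with respect to the \emph{exchangeable $\sigma$-field} $\Ec$, which consists of the events about $\Gbf$ that are invariant under all finite permutations of the vertices.

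\subsection{Flip density and edit length}

Let $N^{ij}_t$ be the number of flips of the edge $ij$ in $(0,t]$. The \emph{flip density} of an exchangeable c\`adl\`ag process is
\[
\Lambda_t:=\E[N^{12}_t\mid\Ec]\in[0,\infty],
\]
computed from a regular conditional distribution. By the reverse martingale theorem, $\Lambda_t$ is almost surely the limit of $\binom n2^{-1}\sum_{i<j\le n}N_t^{ij}$. We say that $\Gbf$ has \emph{finite flip density} if $\Lambda_t<\infty$ almost surely for every $t$. This holds whenever $\E N^{12}_t<\infty$ for all $t$, so it holds in the Feller case and whenever edges flip at bounded rates.

An \emph{exchangeable coupling} of $D,D'\in\Ds$ is a law $\pi$ on $\GN\times\GN$ with marginals $\gamma_D$ and $\gamma_{D'}$ that is invariant under simultaneous relabeling of the two graphs. The \emph{edit distance} is
\begin{equation}\label{eq:edit}
d(D,D'):=\inf_\pi\ \pi\{(G,G'):G^{12}\ne G'^{12}\},
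\end{equation}
the infimum being over exchangeable couplings. By the Aldous--Hoover theorem, this is the usual distance $\delta_1$ of \cite{Lovasz}, that is, the infimum of $\|W-W'\|_1$ over graphons on a common space that represent $D$ and $D'$. We use only \eqref{eq:edit}.

The \emph{edit length} of a path $(D_t)_{t\ge0}$ over $[s,t]$ is
\[
L(s,t):=\sup\Big\{\sum_{k=1}^m d(D_{t_{k-1}},D_{t_k}):\ s=t_0<\cdots<t_m=t\Big\},
\]
and $L_t:=L(0,t)$. Since $|D(F)-D'(F)|\le\binom m2 d(D,D')$ for $F\in\mathcal{G}_{[m]}$, every subgraph density has bounded variation along a path of finite edit length.

\subsection{Notation}

For a process $X$ and a set $I$ of times, $X_I:=(X_t)_{t\in I}$. We write $\Gamma^{ij}$ and $\Gamma^S$ for the entire path of an edge or a restriction, and $\xi\indep\eta\mid\zeta$ for conditional independence. A function on $\GN$ is \emph{local} if it depends on finitely many edges. A c\`adl\`ag process $X$ has \emph{no fixed discontinuities} if $X_{t-}=X_t$ almost surely for each $t>0$. Every Feller process has this property.

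\section{Summary of main theorems}\label{sec:summary}

\subsection{Latent Markov models}

\begin{defn}[Driven processes]
A process $Y$ is \emph{driven by} a process $X$ if
\begin{itemize}
\item[(D1)] $Y_{[0,t]}\indep Y_{[t,\infty)}\mid(X,Y_t)$ for every $t$, and
\item[(D2)] $Y_I\indep X\mid X_I$ for every interval $I$, including single points.
\end{itemize}
\end{defn}

Thus $Y$ is a Markov process in the environment $X$, and its law over an interval depends on the environment only through that interval.

\begin{defn}[Latent Markov models]\label{defn:latent}
A \emph{latent Markov model} consists of a c\`adl\`ag graph-valued process $\Gbf$ and c\`adl\`ag processes $Z=(Z^\emptyset,Z^1,Z^2,\ldots)$ in compact metric spaces, with the following properties.
\begin{itemize}
\item[(i)] The \emph{environment} $Z^\emptyset$ is Markov.
\item[(ii)] Given $Z^\emptyset$, the \emph{vertex processes} $Z^1,Z^2,\ldots$ are independent and identically distributed, and each is driven by $Z^\emptyset$.
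\item[(iii)] Given $Z$, the edge paths $\Gamma^{ij}$, $i<j$, are independent with laws $\kappa(Z^\emptyset,Z^i,Z^j)$, for a kernel $\kappa$ that is symmetric in its last two arguments. Each $\Gamma^{ij}$ is driven by $(Z^\emptyset,Z^i,Z^j)$.
\end{itemize}
The model is \emph{observable} if $Z_t\indep\Gbf\mid\Gamma_t$ for every $t$.
\end{defn}

Observability says that the current graph tells as much about the current latent states as the whole path of graphs does.

\begin{thm}[Latent Markov representation]\label{thm:latent}
A c\`adl\`ag process $\Gbf$ in $\GN$ is an exchangeable Markov process if and only if it has the law of the graph process in an observable latent Markov model.

In that case, almost surely there are graphons $W_t$, $t\ge0$, on a common probability space such that $W_t$ represents $|\Gamma_t|$ for every $t$ and $t\mapsto W_t(x,y)$ has locally bounded variation for almost every $(x,y)$.
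\end{thm}

\begin{rmk}
The counterexample of \cite{CK} works because each vertex has a hidden type. Theorem \ref{thm:latent} shows that a hidden environment and hidden vertex processes account for every failure of consistency. Conditionally on them, edges never interact and have no memory. Graph processes obtained by feeding Markov processes into the Aldous--Hoover representation \cite{Aldous,Hoover} are considered in \cite{ADR}. Observability is a condition of the kind introduced by Rogers and Pitman \cite{RP} for functions of Markov processes.
\end{rmk}

\subsection{Projection into the space of graph limits}

\begin{thm}[Characterization of graph limit processes]\label{thm:limits}
Let $\Dbf=(D_t)_{t\ge0}$ be a c\`adl\`ag process in $\Ds$ with no fixed discontinuities. The following are equivalent.
\begin{itemize}
\item[(i)] $\Dbf$ has the law of $|\Gbf|$ for an exchangeable Markov process $\Gbf$ with finite flip density.
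\item[(ii)] $\Dbf$ is Markov and its edit length $L_t$ is almost surely finite for every $t$.
\end{itemize}
For every $\Gbf$ as in {\rm(i)}, the flip density is at least the edit length of $|\Gbf|$. If {\rm(ii)} holds, then $\Gbf$ can be chosen with no fixed discontinuities and with
\[
\Lambda_t=L_t\quad\text{for all }t\ge0,\quad\text{almost surely.}
\]
\end{thm}

The theorem requires no generator, no continuity of transition probabilities, and no moments of $L_t$. In particular, every deterministic continuous curve of locally finite edit length is traced by an exchangeable Markov process that flips no more edges than the curve forces it to.

\begin{rmk}
The content of Theorem \ref{thm:limits} is the implication (ii)$\Rightarrow$(i). At finitely many times one can chain optimal couplings together, and a compactness argument then gives a process of graphs, much as in Lisini's lifting of Wasserstein curves \cite{Lisini}. The difficulty is that the Markov property does not survive weak limits. For real-valued processes with prescribed marginals, Kellerer \cite{Kellerer} and Boubel and Juillet \cite{BJ} overcome this by using properties of the real line. These are not available for graphs, and here the entire law of $|\Gbf|$ is prescribed.
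\end{rmk}

\begin{example}[Erd\H{o}s--R\'enyi limits]\label{ex:ER}
Let $(p_t)$ be a c\`adl\`ag Markov process in $[0,1]$ with no fixed discontinuities, and let $D_t$ be represented by the constant graphon $p_t$. Then $\Dbf$ is the graph limit process of an exchangeable Markov process if and only if $(p_t)$ has locally bounded variation. Sufficiency follows from Theorem \ref{thm:limits}, because $d(D_s,D_t)=|p_s-p_t|$. For necessity, any graphon representing $D_t$ equals $p_t$ almost everywhere, since its edge and four-cycle densities are $p_t$ and $p_t^4$. Apply this to the graphons of Theorem \ref{thm:latent} at rational times.
\end{example}

\subsection{Diffusive graph limits}

By Theorem \ref{thm:latent}, almost every entry of the graphon has bounded variation. The average of the entries need not.

\begin{thm}[Brownian edge density]\label{thm:brownian}
Let $(B_t)_{t\ge0}$ be any time-homogeneous Markov process in $[0,1]$ with continuous paths. There is a time-homogeneous exchangeable Markov process whose graph limit process is continuous and whose edge density is
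\[
\frac16+\frac{B_t}{20},\qquad t\ge0.
\]
In particular, when $B$ is a reflected Brownian motion, the graph limit process has unbounded variation on every interval.
\end{thm}

Thus the bounded variation statement of \cite{CraneDyn} needs a further hypothesis, such as finite flip density. The next theorem supplies another hypothesis, which involves only the graph limit process: a drift in both directions of time.

\begin{thm}[No reversible diffusions]\label{thm:reversible}
Let $\Dbf=|\Gbf|$ for an exchangeable Markov process $\Gbf$, let $g:\Ds\to\mathbb{R}$ be continuous, and put $Y_t=g(D_t)$. Suppose that $Y$ has continuous paths on an interval $J$ and that, for a constant $C$ and all $s<t$ in $J$,
\begin{equation}\label{eq:drift}
\big\|\E[Y_t-Y_s\mid D_s]\big\|_2\le C(t-s),\qquad
\big\|\E[Y_t-Y_s\mid D_t]\big\|_2\le C(t-s).
\end{equation}
Then $\|Y_t-Y_s\|_2\le C(t-s)$ for all $s<t$ in $J$, and so $Y$ has locally bounded variation on $J$.

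In particular, a stationary reversible Feller process on $\Ds$ with continuous paths is the graph limit process of an exchangeable Markov process only if it is constant in time.
\end{thm}

\section{Preliminaries: exchangeability and edit length}\label{sec:prelim}

The first lemma is known \cite{CraneDyn,CK}. We include the proof because we need it without path regularity.

\begin{lemma}\label{lem:cond}
For any exchangeable family $(\Gamma_t)_{t\ge0}$ of random graphs and every $t$,
\begin{equation}\label{eq:cond}
\Pb\{\Gamma_t\in\cdot\mid\Ec\}=\gamma_{|\Gamma_t|},\qquad\text{and hence}\qquad\Gamma_t\indep\Ec\ \big|\ |\Gamma_t|.
\end{equation}
If the family is Markov, then so is $(|\Gamma_t|)_{t\ge0}$.
\end{lemma}

\begin{proof}
For $H\in\Ec$, $F\in\mathcal{G}_{[m]}$, and $n\ge m$, exchangeability gives
\[
\Pb(H\cap\{\Gamma_t^{[m]}=F\})=\E[\mathbf 1_H\,\delta_n(F,\Gamma_t)].
\]
Letting $n\to\infty$ proves \eqref{eq:cond}. If the family is Markov and $u>t$, the conditional law of $|\Gamma_u|$ given $\Gamma_{[0,t]}$ depends only on $\Gamma_t$. By \eqref{eq:cond}, it depends only on $|\Gamma_t|$.
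\end{proof}

\begin{lemma}\label{lem:edit}
\leavevmode
\begin{itemize}
\item[(i)] The function $d$ is lower semicontinuous and satisfies the triangle inequality. The infimum in \eqref{eq:edit} is attained by a coupling $\pi(D,D')$ that is a Borel function of $(D,D')$.
\item[(ii)] For a c\`adl\`ag path, $L(s,t)$ can be computed from partitions whose interior points are rational, and $L(s,t)=L(s,r)+L(r,t)$ for $s<r<t$. If $L_t$ is finite for all $t$, then it is right-continuous, and it is continuous wherever the path is.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The triples $(D,D',\pi)$ in which $\pi$ is an exchangeable coupling of $D$ and $D'$ form a compact set, on which the cost in \eqref{eq:edit} is continuous. This gives attainment and lower semicontinuity. The optimal triples form a Borel set with nonempty compact sections, so there is a Borel selection \cite[Theorem 18.18]{Kechris}. If two exchangeable couplings are glued along a common marginal, conditionally independently, the resulting law is again exchangeable. This gives the triangle inequality.

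(ii) For the first claim, approximate the interior points from the right and use lower semicontinuity. Additivity follows from the triangle inequality. For $v>t$,
\[
d(D_t,D_v)\le\liminf_{s\downarrow t}d(D_s,D_v)\le L_v-L_{t+}.
\]
Applying this to the first step of each partition of $[t,u]$ gives $L_u-L_t\le L_u-L_{t+}$, so $L_{t+}=L_t$. The same argument works from the left when $D_{t-}=D_t$.
\end{proof}

\section{Latent Markov models and the reference vertices}\label{sec:latent}

\subsection{Driven processes}

\begin{lemma}\label{lem:driven}
If $(X,Y)$ is Markov, then {\rm(D1)} holds. If $X$ is Markov and $Y$ is driven by $X$, then $(X,Y)$ is Markov.
\end{lemma}

\begin{proof}
The past and the future of $(X,Y)$ remain conditionally independent if we condition further on one function of the past and one function of the future. Taking these to be $X_{[0,t]}$ and $X_{[t,\infty)}$ proves the first claim.

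For the second, let $U$ and $V$ be bounded functions of the past and of the future of $(X,Y)$ at time $t$. Put $U'=\E[U\mid X,Y_t]$ and $V'=\E[V\mid X,Y_t]$. By (D1), $\E[UV\mid X,Y_t]=U'V'$. By (D2), $U'$ is a function of $(X_{[0,t]},Y_t)$ and $V'$ is a function of $(X_{[t,\infty)},Y_t)$. By (D2) with $I=\{t\}$, the law of $X$ given $(X_t,Y_t)$ is its law given $X_t$. Since $X$ is Markov, $U'$ and $V'$ are conditionally independent given $(X_t,Y_t)$. Therefore $\E[UV\mid X_t,Y_t]$ factorizes.
\end{proof}

\begin{lemma}\label{lem:twostate}
A c\`adl\`ag Markov process $\omega$ in $\{0,1\}$ has a finite expected number of jumps in every bounded interval.
\end{lemma}

\begin{proof}
Fix $t$, and let $I$ be $(t,t+h)$ or, if $t>0$, $(t-h,t)$. The paths have one-sided limits, so for small $h$ there is a state $x$ such that $c:=\Pb\{\omega\equiv x\text{ on }I\}>0$. For $t_0<\cdots<t_m$ in $I$, put $a_k=\Pb\{\omega_{t_k}\ne x\mid\omega_{t_{k-1}}=x\}$. The Markov property gives $c\le\prod_k(1-a_k)$, and so $\sum_ka_k\le\log(1/c)$.

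This sum bounds the expected number of steps that leave $x$. The number of steps that enter $x$ is larger by at most one. Refining the partition, we find at most $1+2\log(1/c)$ jumps in $I$ on average. Thus every time has a neighborhood with a finite expected number of jumps, and compactness finishes the proof.
\end{proof}

\subsection{Reference vertices}

Let $\Gbf$ be an exchangeable Markov process. Exchangeability allows us to extend it to the vertex set $\Zb$ in such a way that its restriction to any infinite set of vertices, enumerated in any order, has the original law. As in the classical proofs of the Aldous--Hoover theorem \cite{Aldous,Kallenberg}, we use $\Zb_-=\{0,-1,\ldots\}$ as a reference set and put
\begin{equation}\label{eq:Z}
Z^\emptyset:=\Gamma^{\Zb_-},\qquad Z^i:=(\Gamma^{ir})_{r\in\Zb_-},\quad i\in\Nb.
\end{equation}
The next lemma says that restriction in time and restriction in space commute. It produces the locality in time that Definition \ref{defn:latent} requires.

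\begin{lemma}\label{lem:commute}
For every infinite $S\subseteq\Zb$ and every interval $I$, we have $\Gamma^{\Zb}_I\indep\Gamma^S\mid\Gamma^S_I$.
\end{lemma}

\begin{proof}
Let $U$ be a bounded function of $\Gamma_I^{A\cup B}$, where $A\subset S$ and $B\subset\Zb\setminus S$ are finite. Replacing $B$ by disjoint copies $B_1,B_2,\ldots\subset S\setminus A$ gives an exchangeable sequence $U_1,U_2,\ldots$. Its averages converge in $L^2$ to a function $\bar U$ of $\Gamma_I^S$. If $H$ is a bounded function of finitely many edge paths within $S$, then $\E[UH]=\E[U_kH]$ for all large $k$. Hence $\E[U\mid\Gamma^S]=\bar U$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:model}
The processes \eqref{eq:Z} and $\Gamma^{\Nb}$ form an observable latent Markov model.
\end{prop}

\begin{proof}
\emph{Conditional independence.} We use the following fact \cite[Lemma 1.3]{Kallenberg}. If $\eta$ is a function of $\zeta$ and $(\xi,\eta)$ has the law of $(\xi,\zeta)$, then $\xi\indep\zeta\mid\eta$.

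Fix $i\in\Nb$ and a finite set $A\subset\Zb_-$. Take $\xi=(\Gamma^{ir})_{r\in A}$ and $\zeta=\Gamma^{\Zb\setminus\{i\}}$. Let $\eta$ be $Z^\emptyset$, relabeled by a bijection $\Zb\setminus\{i\}\to\Zb_-$ that fixes $A$ pointwise. As $A$ is arbitrary, we get $Z^i\indep\Gamma^{\Zb\setminus\{i\}}\mid Z^\emptyset$. So the $Z^i$ are conditionally independent given $Z^\emptyset$. By exchangeability they have a common conditional law $\nu=\nu(Z^\emptyset)$.

Next take $\xi=\Gamma^{ij}$, let $\zeta$ consist of all other edge paths, and use a bijection $\Zb\to\Zb_-\cup\{i,j\}$ that fixes $i$ and $j$. It follows that $\Gamma^{ij}$ is conditionally independent of all other edge paths given $(Z^\emptyset,Z^i,Z^j)$. By exchangeability, its conditional law $\kappa(Z^\emptyset,Z^i,Z^j)$ is given by one symmetric kernel for all pairs.

\emph{Markov properties.} The processes $Z^\emptyset$, $(Z^\emptyset,Z^i)$, and $(Z^\emptyset,Z^i,Z^j,\Gamma^{ij})$ are restrictions to infinite vertex sets, so they are Markov. Lemma \ref{lem:driven} gives (D1) for vertices and for edges. Lemma \ref{lem:commute} with $S=\Zb_-$ gives (D2) for vertices. With $S=\Nb$ and $I=\{t\}$, it gives observability.

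\emph{Property {\rm(D2)} for edges.} Let $f$ be a Borel function of an edge path on $I$ with $|f|\le1$, and write $f^{ij}=f(\Gamma^{ij}_I)$. Put
\[
K(x,y):=\int f\,d\kappa(Z^\emptyset,x,y).
\]
We must show that $K(Z^1,Z^2)$ is measurable with respect to $\mathcal{Z}_I:=\sigma(Z_I^\emptyset,Z_I^1,Z_I^2)$, up to null sets. Regard $K$ as a self-adjoint operator on $L^2(\nu)$, with Hilbert--Schmidt norm at most one.

Fix $m\ge2$. Choose pairwise disjoint tuples $(r_1,\ldots,r_{m-1})$ of distinct vertices, infinitely many inside $\Nb\setminus\{1,2\}$ and infinitely many inside $\Zb_-$. The products
\[
f^{1r_1}f^{r_1r_2}\cdots f^{r_{m-1}2}
\]
form an exchangeable family, so their averages over the two groups of tuples have the same limit. In the first group, the products are independent and identically distributed given $(Z^\emptyset,Z^1,Z^2)$. Their mean is $K^m(Z^1,Z^2)$, the kernel of the $m$th power of $K$. In the second group, they are $\mathcal{Z}_I$-measurable. Hence $K^m(Z^1,Z^2)$ is $\mathcal{Z}_I$-measurable for every $m\ge2$.

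The operator $K_n:=K-K(1-K^2)^n$ is a linear combination of such powers. If $\lambda_1,\lambda_2,\ldots\in[-1,1]$ are the eigenvalues of $K$, then
\[
\|K-K_n\|_{L^2(\nu\otimes\nu)}^2=\sum_l\lambda_l^2(1-\lambda_l^2)^{2n},
\]
which is at most one and tends to zero. Thus $K_n(Z^1,Z^2)\to K(Z^1,Z^2)$ in $L^2(\Pb)$, which gives the required measurability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:latent}]
Proposition \ref{prop:model} gives one direction. Conversely, the graph process of a latent Markov model is exchangeable by (ii) and (iii) of Definition \ref{defn:latent}. Properties (D1) and (D2) pass to conditionally independent families, so $(Z^i)_{i\ge1}$ is driven by $Z^\emptyset$ and $\Gbf$ is driven by $Z$. Two applications of Lemma \ref{lem:driven} show that $(Z,\Gbf)$ is Markov. For a bounded function $V$ of $\Gamma_{[t,\infty)}$, it follows that
\[
\E[V\mid\Gamma_{[0,t]}]=\E\big[\E[V\mid Z_t,\Gamma_t]\ \big|\ \Gamma_{[0,t]}\big].
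\]
If the model is observable, the right side is a function of $\Gamma_t$. So $\Gbf$ is Markov.

For the last assertion, equip the space of vertex paths with the measure $\nu(Z^\emptyset)$ and define
\[
W_t(x,y):=\kappa(Z^\emptyset,x,y)\{\omega:\omega_t=1\}.
\]
Given $Z^\emptyset$, the graph $\Gamma_t$ is sampled from $W_t$. So almost surely $W_t$ represents $|\Gamma_t|$ for all rational $t$, and then for all $t$ by right-continuity.

By (D1), almost surely the law $\kappa(Z^\emptyset,Z^1,Z^2)$ has the Markov property at every rational time $q$. That is, for each state $a$ and all past and future events $A$ and $B$,
\[
\kappa(A,\omega_q=a,B)\,\kappa(\omega_q=a)=\kappa(A,\omega_q=a)\,\kappa(\omega_q=a,B).
\]
Letting $q\downarrow t$, with $A$ determined by time $t$ and $B$ by finitely many later times, gives the Markov property at every $t$. By Lemma \ref{lem:twostate}, the expected number of jumps under this law is locally finite. It bounds the variation of $t\mapsto W_t(Z^1,Z^2)$.
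\end{proof}

\section{Graph limit processes and their Markov lifts}\label{sec:lifts}

Until the final subsection, $\Dbf$ is a Markov process in $\Ds$ with no fixed discontinuities and with almost surely finite $L_t$ for every $t$. We first collect the candidates for $\Gbf$, Markov or not, into a compact set that is stable under splicing. We then find a Markov law in a minimal stable subset.

Several ingredients have precedents. Selection from compact families that are stable under concatenation goes back to Krylov \cite{Krylov}, who does not prescribe marginals. Making a law Markov at finitely many times is the basic operation in \cite{BJ}. Minimal invariant sets are used as in proofs of the Ryll-Nardzewski theorem \cite{NA}. Baire's theorem is applied to an infimum over time, as it is by De Lellis and Sz\'ekelyhidi \cite{DS}, in order to get a conclusion at every time.

\subsection{The space of lifts}

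Let $X=(X_t)_{t\ge0}$ be the coordinate process on $\GN^{[0,\infty)}$, with the product $\sigma$-field. Put
\[
\Fc_t=\sigma(X_s:s\le t),\qquad\Hc_I=\sigma(|X_s|:s\in I),\qquad\Hc=\Hc_{[0,\infty)}.
\]
Let $\mathcal{M}$ be the set of laws under which $X_t$ has law $\mu_t:=\E\gamma_{D_t}$ for every $t$. With the topology of weak convergence of finite-dimensional distributions, $\mathcal{M}$ is a compact Hausdorff space. For bounded \emph{Borel} functions $f_1,\ldots,f_m$,
\begin{equation}\label{eq:cont}
P\mapsto\E_P[f_1(X_{t_1})\cdots f_m(X_{t_m})]\quad\text{is continuous on }\mathcal{M}.
\end{equation}
Indeed, approximating each $f_k$ in $L^1(\mu_{t_k})$ by continuous functions with the same bound approximates this map uniformly on $\mathcal{M}$.

Write $p_{s,t}g(D)=\E[g(D_t)\mid D_s=D]$. We call $P\in\mathcal{M}$ a \emph{lift} if
\begin{itemize}
\item[(L1)] $P$ is exchangeable,
\item[(L2)] $\E_P[g(|X_t|)\mid\Fc_s]=p_{s,t}g(|X_s|)$ for all $s<t$ and all bounded Borel $g$, and
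\item[(L3)] $P\{X_s^{12}\ne X_t^{12}\mid\Hc\}\le L(s,t)$ for all $s<t$.
\end{itemize}
By (L2), the process $(|X_t|)$ has the finite-dimensional distributions of $\Dbf$. In (L3), $L(s,t)$ is its edit length computed from partitions with rational interior points, so $L(s,t)$ is $\Hc_{[s,t]}$-measurable. Let $\Lc$ be the set of lifts.

\begin{lemma}\label{lem:compact}
The set $\Lc$ is nonempty and compact, and for all $n$ and $t$,
\begin{equation}\label{eq:equi}
\lim_{s\to t}\ \sup_{P\in\Lc}P\{X_s^{[n]}\ne X_t^{[n]}\}=0.
\end{equation}
\end{lemma}

\begin{proof}
Conditions (L1) and (L2) are closed by \eqref{eq:cont}. All laws in $\mathcal{M}$ that satisfy (L2) agree on $\Hc$. Among these laws, (L3) says that
\[
P(\{X_s^{12}\ne X_t^{12}\}\cap H)\le\E[L(s,t)\mathbf 1_H],\qquad H\in\Hc,
\]
where the right side does not depend on $P$. Each $H$ can be approximated, uniformly in $P$, by finite unions of rectangles in the variables $|X_u|$. So the left side is continuous by \eqref{eq:cont}.

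For a finite set $\Pi=\{t_0<\cdots<t_m\}$, let $\Lc_\Pi$ be the set of laws that satisfy (L1), (L2), and (L3) for $s,t\in\Pi$. We have shown that it is closed. Since $\Lc$ is the intersection of this directed family, it suffices to show that each $\Lc_\Pi$ is nonempty.

Given $\Dbf$, let $X_{t_0},\ldots,X_{t_m}$ be the Markov chain in which $(X_{t_{k-1}},X_{t_k})$ has the optimal law $\pi(D_{t_{k-1}},D_{t_k})$ of Lemma \ref{lem:edit}. Sample every other $X_t$ independently from $\gamma_{D_t}$. The result is exchangeable and has $|X_t|=D_t$ almost surely for each $t$. The conditional law of $X_{[0,s]}$ given $\Dbf$ depends only on $D_{[0,s]}$, so (L2) follows from the Markov property of $\Dbf$. A union bound gives (L3) on $\Pi$.

Finally, for $s<t$ the probability in \eqref{eq:equi} is at most $\binom n2\E[1\wedge L(s,t)]$, and likewise for $s>t$. By Lemma \ref{lem:edit}, the edit length is almost surely continuous at the fixed time $t$. This proves \eqref{eq:equi}.
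\end{proof}

\subsection{Splicing}

For $P,Q\in\mathcal{M}$ and $r\ge0$, the \emph{splice} $R=P\circ_rQ$ is the law under which $X_{[0,r]}$ is distributed as under $P$, $X_{[r,\infty)}$ is distributed as under $Q$, and the two are conditionally independent given $X_r$. For bounded functions $U$ of $X_{[0,r]}$ and $V$ of $X_{[r,\infty)}$,
\[
\E_R[UV]=\E_P\big[U\,\E_Q[V\mid X_r]\big]=\E_Q\big[\E_P[U\mid X_r]\,V\big].
\]
By \eqref{eq:cont}, the splice is therefore continuous in $P$ for fixed $Q$, and in $Q$ for fixed $P$. We also have
\begin{equation}\label{eq:splice}
\E_R[V\mid\Fc_t]=\E_Q[V\mid X_{[r,t]}],\qquad t\ge r.
\end{equation}
Call a set of laws \emph{stable} if it contains $P\circ_rQ$ for every $r$ whenever it contains $P$ and $Q$.

\begin{lemma}\label{lem:stable}
The set $\Lc$ is stable.
\end{lemma}

\begin{proof}
Let $R=P\circ_rQ$ with $P,Q\in\Lc$. Relabeling commutes with splicing, which gives (L1). Condition (L2) is inherited from $P$ when $t\le r$, and from $Q$ by \eqref{eq:splice} when $s\ge r$. When $s<r<t$, condition first on $\Fc_r$ and use $p_{s,r}p_{r,t}g=p_{s,t}g$ almost everywhere.

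For (L3), we claim that under $R$,
\begin{equation}\label{eq:twosides}
X_{[0,r]}\indep\Hc_{[r,\infty)}\ \big|\ |X_r|
\qquad\text{and}\qquad
X_{[r,\infty)}\indep\Hc_{[0,r]}\ \big|\ |X_r|.
\end{equation}
The first relation follows by iterating (L2). For the second, the conditional probability of an event in $\Hc_{[0,r]}$ given $X_{[r,\infty)}$ depends only on $X_r$, by the definition of the splice. By \eqref{eq:cond}, it then depends only on $|X_r|$.

Let $A=\{X_s^{12}\ne X_t^{12}\}$. If $t\le r$, then \eqref{eq:twosides} gives
\[
R(A\mid\Hc)=P(A\mid\Hc_{[0,r]})\le L(s,t),
\]
because $L(s,t)$ is $\Hc_{[0,r]}$-measurable. If $s\ge r$, then in the same way $R(A\mid\Hc)=Q(A\mid\Hc_{[r,\infty)})\le L(s,t)$. The case $s<r<t$ follows from a union bound and the additivity of length.
\end{proof}

\subsection{Existence of a Markov lift}

A \emph{test} is a pair $(u,g)$, where $u\ge0$ and $g:\GN\to[-1,1]$ is Borel. For a test, a lift $P$, and $t\le u$, put
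\[
b_t(P):=\E_P\big[\E_P[g(X_u)\mid\Fc_t]^2\big],\qquad
c_t(P):=\E_P\big[\E_P[g(X_u)\mid X_t]^2\big].
\]
For $t>u$, give both quantities their common value at $t=u$. Then $0\le c_t\le b_t\le1$, and $b_t$ is nondecreasing in $t$. For $t\le u$, the \emph{defect} $b_t-c_t$ is the squared $L^2$ distance between the two conditional expectations. So $P$ is Markov exactly when all defects vanish.

\begin{lemma}\label{lem:tests}
Fix a test $(u,g)$.
\begin{itemize}
\item[(i)] Each $b_t$ is lower semicontinuous on $\Lc$, and $(t,P)\mapsto c_t(P)$ is jointly lower semicontinuous.
\item[(ii)] Let $R=P\circ_rQ$. For $t\ge r$, we have $c_t(R)=c_t(Q)$ and $b_t(R)\le b_t(Q)$. Moreover, $b_r(R)=c_r(Q)$.
\item[(iii)] For $t\le r$, the defect of $R$ equals the defect of $P$ for a test that does not depend on $P$. This test is $(u,g)$ if $u\le r$. Otherwise it is $(r,h)$, where $h(X_r)=\E_Q[g(X_u)\mid X_r]$.
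\end{itemize}
\end{lemma}

\begin{proof}
For $t\le u$,
\[
b_t(P)=\sup_U\E_P[2Ug(X_u)-U^2],\qquad
c_t(P)=\sup_f\E_P[2f(X_t)g(X_u)-f(X_t)^2],
\]
where $U$ ranges over functions of finitely many variables $X_s^{ij}$ with $s\le t$, and $f$ ranges over local functions. Both expectations are continuous in $P$ by \eqref{eq:cont}. By \eqref{eq:equi}, the second is also continuous in $t$, uniformly in $P$. This proves (i). Part (ii) follows from \eqref{eq:splice} and Jensen's inequality. For (iii) with $u>r$, condition first on $\Fc_r$; the case $u\le r$ is immediate.
\end{proof}

Let $A$ be a finite set of tests and let $\eta>0$. Call $P$ \emph{$(A,\eta)$-good} if every test in $A$ has defect at most $\eta$ at every time.

\begin{lemma}\label{lem:good}
Every nonempty stable subset of $\Lc$ contains an $(A,\eta)$-good law.
\end{lemma}

\begin{proof}
Let $\bar b_t$ and $\bar c_t$ be the sums of $b_t$ and $c_t$ over $A$. Call $t$ \emph{bad} for $P$ if $\bar b_t(P)-\bar c_t(P)\ge\eta$. The bad times form a bounded set. This set is closed under increasing limits, because $\bar b_t$ is nondecreasing and $\bar c_t$ is lower semicontinuous in $t$. So it has a largest element unless it is empty.

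Start from any $P_0$ in the stable set. If $P_k$ has a bad time, let $r_k$ be the largest one and put $P_{k+1}=P_k\circ_{r_k}P_k$. By Lemma \ref{lem:tests}(ii), no time $t\ge r_k$ is bad for $P_{k+1}$. So if the procedure continues, then $r_{k+1}<r_k$ and
\[
\bar b_{r_{k+1}}(P_{k+1})\le\bar b_{r_k}(P_{k+1})=\bar c_{r_k}(P_k)\le\bar b_{r_k}(P_k)-\eta.
\]
Since $\bar b$ is nonnegative, the procedure stops. Its last law has no bad times.
\end{proof}

By Lemmas \ref{lem:compact} and \ref{lem:stable} and Zorn's lemma, there is a set $\Kc\subseteq\Lc$ that is minimal among nonempty, compact, stable sets.

\begin{lemma}\label{lem:dense}
For all $A$ and $\eta$, the set $\Kc(A,\eta)$ of $(A,\eta)$-good laws in $\Kc$ is dense in $\Kc$.
\end{lemma}

\begin{proof}
Let $\Kc'$ be the intersection of the closures of all the sets $\Kc(A,\eta)$. These sets form a directed family and are nonempty by Lemma \ref{lem:good}. Hence $\Kc'$ is nonempty and compact. By minimality, it suffices to show that $\Kc'$ is stable.

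Let $P,Q\in\Kc'$, let $O$ be an open neighborhood of $P\circ_rQ$, and fix $(A,\eta)$. By continuity of the splice in its second argument, there is $Q'\in\Kc(A,\eta)$ with $P\circ_rQ'\in O$. Let $A'$ be the finite set of tests that Lemma \ref{lem:tests}(iii) associates with $A$ and $Q'$. By continuity in the first argument, there is $P'\in\Kc(A',\eta)$ with $P'\circ_rQ'\in O$.

This last law belongs to $\Kc$. Its defects for the tests in $A$ are at most $\eta$, by Lemma \ref{lem:tests}(ii) for $t\ge r$ and by Lemma \ref{lem:tests}(iii) for $t\le r$. So $O$ meets $\Kc(A,\eta)$, and $P\circ_rQ\in\Kc'$.
\end{proof}

\begin{prop}\label{prop:markov}
Some lift is Markov.
\end{prop}

\begin{proof}
Consider the countably many tests $(u,g)$ in which $u$ is rational and $g(G)=\mathbf 1\{G^{[n]}=F\}$ for some $n$ and $F$. For each of them and all rationals $0\le q<q'$, put
\[
m_{q,q'}(P):=\min_{q\le t\le q'}c_t(P).
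\]
This function is lower semicontinuous on $\Kc$, by Lemma \ref{lem:tests}(i) and compactness of $[q,q']$. The discontinuities of a real lower semicontinuous function $m$ lie in the boundaries of the closed sets $\{m\le a\}$, $a\in\mathbb{Q}$, so they form a meager set. By Baire's theorem for compact Hausdorff spaces, there is $P\in\Kc$ at which all of these countably many functions are continuous.

Fix one of the tests and $\eta>0$. By Lemma \ref{lem:dense}, there is a net $P_\alpha\to P$ in $\Kc$ whose defects for this test are at most $\eta$ at all times. As $b_t$ is nondecreasing, $m_{q,q'}(P_\alpha)\ge b_q(P_\alpha)-\eta$. The left side converges to $m_{q,q'}(P)$, and $b_q$ is lower semicontinuous. Since $\eta$ is arbitrary, $m_{q,q'}(P)\ge b_q(P)$. Hence
\[
c_t(P)\ge b_q(P)\qquad\text{for every real }t>0\text{ and every rational }q\in[0,t).
\]
By \eqref{eq:equi}, the $\sigma$-fields $\Fc_q$, $q<t$, generate $\Fc_t$ up to null sets. Martingale convergence gives $b_q(P)\uparrow b_t(P)$ as $q\uparrow t$. So the defect vanishes at every $t>0$, and it vanishes trivially at $t=0$.

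We have shown that $\E_P[g(X_u)\mid\Fc_t]$ is almost surely a function of $X_t$ for every $t$, every rational $u>t$, and every local $g$. This extends to all $u>t$ by \eqref{eq:equi}, and to all bounded Borel $g$ by a monotone class argument. Thus $P$ is Markov.
\end{proof}

\subsection{Flip density of the lift}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
Let $\Gbf$ be as in (i). Then $|\Gbf|$ is Markov by Lemma \ref{lem:cond}. By the same lemma, the conditional law of $(\Gamma_s,\Gamma_t)$ given $\Ec$ is almost surely an exchangeable coupling of $|\Gamma_s|$ and $|\Gamma_t|$. Therefore
\[
d(|\Gamma_s|,|\Gamma_t|)\le\Pb\{\Gamma_s^{12}\ne\Gamma_t^{12}\mid\Ec\}\le\Lambda_t-\Lambda_s.
\]
Summing over rational partitions gives $L_t\le\Lambda_t<\infty$ for rational $t$. Both sides are right-continuous, so almost surely the inequality holds for all $t$. This proves (ii) and the lower bound on the flip density.

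Now assume (ii), and let $P$ be the Markov lift of Proposition \ref{prop:markov}. For rational $t$, let $\tilde N_t^{ij}$ be the supremum of the number of changes of $X^{ij}$ along finite sets of rational times in $[0,t]$. By (L1), (L3), and monotone convergence,
\begin{equation}\label{eq:flips}
\E_P[\tilde N_t^{ij}\mid\Hc]\le L_t<\infty.
\end{equation}
So almost surely every edge changes finitely often along the rationals in each bounded interval. Thus $\Gamma_t:=\lim_{q\downarrow t,\,q\in\mathbb{Q}}X_q$ defines a c\`adl\`ag process. By \eqref{eq:equi}, it is a modification of $X$ and has no fixed discontinuities. Hence $\Gbf$ is an exchangeable Markov process, and $|\Gbf|$ has the law of $\Dbf$.

For rational $t$ we have $N_t^{12}=\tilde N_t^{12}$ almost surely. Since $\Hc\subseteq\Ec$, \eqref{eq:flips} gives $\E_P[\Lambda_t\mid\Hc]\le L_t$. In particular, the flip density is finite, so $\Lambda_t\ge L_t$ by the first paragraph. As $L_t$ is finite and $\Hc$-measurable, $\Lambda_t=L_t$ almost surely. Right-continuity extends the equality to all $t$.
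\end{proof}

\section{Diffusions in the space of graph limits}\label{sec:diffusions}

\subsection{Brownian edge density}

The idea is to write $B$ as a series of processes of bounded variation and to store each term in its own community of vertices.

\begin{proof}[Proof of Theorem \ref{thm:brownian}]
For $k\ge1$, let $A^k$ be the continuous path of locally bounded variation that has $A_0^k=B_0$, satisfies $|B-A^k|\le4^{-k}$, increases only when $B-A^k=4^{-k}$, and decreases only when $B-A^k=-4^{-k}$. This is the Skorokhod problem on an interval. It has a unique solution, which depends measurably and nonanticipatively on $B$ \cite{KLRS}. By uniqueness, $(A^k_{s+t})_{t\ge0}$ is a fixed function of $A_s^k$ and $(B_{s+t})_{t\ge0}$.

Put $A^0\equiv0$ and
\[
q_t^k:=\frac12+\frac{4^k}{20}\,(A_t^k-A_t^{k-1}),\qquad k\ge1.
\]
Since $|A^k-A^{k-1}|\le5\cdot4^{-k}$, each $q^k$ takes values in $[1/4,3/4]$. It is continuous and has locally bounded variation. Write $dq^k=dq^{k,+}-dq^{k,-}$ for its Jordan decomposition.

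Independently of $B$, give the vertices independent colors $C_i$ with $\Pb\{C_i=k\}=2^{-k}$. Vertices of different colors are never adjacent. Given $B$ and the colors, let the edges within each color evolve independently. An edge of color $k$ is present at time $0$ with probability $q_0^k$. It then appears and disappears according to the hazard measures
\[
\frac{dq^{k,+}_t}{1-q^k_t}\qquad\text{and}\qquad\frac{dq^{k,-}_t}{q^k_t},
\]
respectively. These measures are atomless and locally finite, so each edge flips finitely often in bounded intervals. The resulting process $\Gbf$ is c\`adl\`ag and exchangeable.

The conditional probability $p_t$ that an edge of color $k$ is present solves the linear equation
\[
dp_t=\frac{1-p_t}{1-q_t^k}\,dq_t^{k,+}-\frac{p_t}{q_t^k}\,dq_t^{k,-},\qquad p_0=q_0^k,
\]
whose unique solution is $p=q^k$. So $|\Gamma_t|$ is represented by the graphon with diagonal blocks of sizes $2^{-k}$ and values $q_t^k$. This holds at rational times, and then at all times by right-continuity. The graph limit process is therefore continuous, with edge density
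\[
\sum_{k\ge1}4^{-k}q_t^k=\frac16+\frac1{20}\lim_{k\to\infty}A_t^k=\frac16+\frac{B_t}{20}.
\]

It remains to check the Markov property. By construction,
\[
\Xi_t:=\big(B_t,\ (A_t^k)_{k\ge1},\ (C_i)_{i\ge1},\ \Gamma_t\big)
\]
is a time-homogeneous Markov process. For each $t$, almost surely the connected components of $\Gamma_t$ are the color classes. The class of color $k$ is recognized by its asymptotic frequency $2^{-k}$, and its edge density is $q_t^k$. These numbers determine every $A^k_t$, and so also $B_t$. Hence $\Xi_t=\Phi(\Gamma_t)$ almost surely, for a Borel map $\Phi$ that does not depend on $t$. It follows that $\Gbf$ is itself a time-homogeneous Markov process.
\end{proof}

\subsection{Drifts in both directions of time}

The Markov property provides a cutoff that depends only on the current graph and discards configurations that are about to flip very often. The two bounds in \eqref{eq:drift} allow us to remove the cutoff.

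\begin{proof}[Proof of Theorem \ref{thm:reversible}]
Fix $a<b$ in $J$ and a partition $a=t_0<\cdots<t_m=b$. Write $\Delta_kY=Y_{t_k}-Y_{t_{k-1}}$, and similarly for other processes. Put $\Sigma=\sum_k\E(\Delta_kY)^2$. We show that $\Sigma\to0$ as the mesh tends to zero.

\emph{The cutoff.} Let $\varepsilon>0$. The functions $D\mapsto\int\psi\,d\gamma_D$ with $\psi$ local separate points and contain the constants. They form an algebra, because disjoint restrictions are independent under $\gamma_D$. By the Stone--Weierstrass theorem, one of them is uniformly within $\varepsilon$ of $g$. Fix such a $\psi$, say a function of $G^{[n]}$, and put $M=\max|\psi|$.

Let $\Fc_t=\sigma(\Gamma_s:s\le t)$, and let $N(t)$ be the number of jumps of $\Gamma^{[n]}$ in $(t,b]$. For $\theta\in(0,1)$ and $a\le t\le b$, define
\[
\phi_t:=\E[\theta^{N(t)}\mid\Fc_t].
\]
This is a submartingale in $[0,1]$ with $\phi_b=1$. By the Markov property, $\phi_t$ is a function of $\Gamma_t$. Since $N(a)$ is finite, we can fix $\theta$ so close to one that $\rho:=1-\E\phi_a$ satisfies $M^2\rho\le\varepsilon^2$. The submartingale property gives
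\begin{equation}\label{eq:energy}
\E(1-\phi_t)^2\le\rho,\qquad\sum_k\E(\Delta_k\phi)^2\le\E\phi_b^2-\E\phi_a^2\le2\rho.
\end{equation}

Let $s_k=\phi_{t_k}$ if $\Gamma^{[n]}$ jumps in $(t_{k-1},t_k]$, and $s_k=0$ otherwise. Since
\[
\phi_{t_{k-1}}=\E\big[\theta^{N(t_{k-1})-N(t_k)}\phi_{t_k}\ \big|\ \Fc_{t_{k-1}}\big],
\]
we have $(1-\theta)\E[s_k\mid\Fc_{t_{k-1}}]\le\E[\Delta_k\phi\mid\Fc_{t_{k-1}}]$. Hence $\E[\sum_{l>k}s_l\mid\Fc_{t_k}]\le c$ for every $k\ge0$, where $c:=1/(1-\theta)$. Expanding the square of $S:=\sum_ks_k$ and using $s_k\le1$, we obtain
\begin{equation}\label{eq:S}
\E S^2\le c+2c^2,
\end{equation}
uniformly in the partition.

\emph{The quadratic variation.} Put $\xi_t=\phi_t\psi(\Gamma_t)$ and $\eta_t=\E[\xi_t\mid\Ec]$. By \eqref{eq:cond}, $\eta_t$ is a function of $D_t$. By the choice of $\psi$ and \eqref{eq:energy}, $\|Y_t-\eta_t\|_2\le2\varepsilon$. Since $Y$ is $\Ec$-measurable,
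\[
\Sigma=\sum_k\E[\Delta_k(Y-\eta)\,\Delta_kY]+\sum_k\E[\Delta_k\xi\,\Delta_kY].
\]
In the first sum, separate the two terms of $\Delta_k(Y-\eta)$ and condition on $D_{t_k}$ and on $D_{t_{k-1}}$, respectively. By \eqref{eq:drift}, this sum is at most $4\varepsilon C(b-a)$.

In the second sum, $|\Delta_k\xi|\le M|\Delta_k\phi|+2Ms_k$. By \eqref{eq:energy}, the terms $M|\Delta_k\phi|$ contribute at most $M\sqrt{2\rho\Sigma}\le\varepsilon^2+\Sigma/2$. Altogether,
\[
\frac\Sigma2\le4\varepsilon C(b-a)+\varepsilon^2+2M\,\|S\|_2\,\big\|\max_k|\Delta_kY|\big\|_2.
\]
The last term tends to zero with the mesh, by \eqref{eq:S} and because $Y$ is bounded and continuous. As $\varepsilon$ was arbitrary, $\Sigma\to0$.

\emph{Conclusion.} The process $\Dbf$ is Markov, so the variables $\Delta_kY-\E[\Delta_kY\mid D_{t_{k-1}}]$ are orthogonal. Therefore $\|Y_b-Y_a\|_2\le\sqrt\Sigma+C(b-a)$. Letting the mesh tend to zero gives the stated bound. The expected variation of $Y$ on $[a,b]$ is then at most $C(b-a)$.

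Finally, let $\Dbf$ be a stationary reversible Feller process with continuous paths and semigroup $(p_h)_{h\ge0}$. Let $g$ belong to the domain of its generator. Then $\|p_hg-g\|_\infty=O(h)$, which gives the first bound in \eqref{eq:drift}, and reversibility gives the second. With the inner product of the stationary law, we obtain
\[
2\langle g,g-p_hg\rangle=\E(Y_h-Y_0)^2=O(h^2).
\]
By the spectral theorem, the left side is subadditive in $h$, so it vanishes. The domain is dense in $C(\Ds)$, and so $D_h=D_0$ almost surely for each $h$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The division into global, vertex-level, and edge-level randomness found in the Feller case persists for all exchangeable Markov processes, with Markov processes in place of independent noise. When the flip density is finite, the graph limit process is constrained only by the Markov property and by its length in the edit distance.

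Two questions are left open. First, the process in Theorem \ref{thm:limits} is obtained nonconstructively, and its transition law may depend on time. We do not know whether it can always be chosen time-homogeneous when $\Dbf$ is. Second, when the flip density is infinite, Theorems \ref{thm:latent} and \ref{thm:reversible} give necessary conditions on $\Dbf$, and Theorem \ref{thm:brownian} shows that finite edit length is not one of them. We have no criterion in terms of $\Dbf$ alone that is both necessary and sufficient in that regime.

\end{document}
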